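\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{q}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Int}{\operatorname{int}}

\title{Shadowing and specification without limit shadowing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: Primary 37B65; Secondary 37C20, 37B05.}
\keywords{Shadowing, limit shadowing, specification, generic homeomorphism, countably expansive.}

\begin{document}

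\begin{abstract}
Carvalho and Kwietniak asked whether shadowing and specification imply the two-sided limit shadowing property. We show that they do not. On a closed manifold of dimension at least three, the generic volume-preserving homeomorphism is a counterexample. In every dimension at least two, a dense set of volume-preserving homeomorphisms has shadowing and specification and fails even the one-sided limit shadowing property. We also determine how much expansivity a positive answer needs: finite expansivity suffices, and countable expansivity does not.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The shadowing property lets one follow a pseudo-orbit by a true orbit up to a small error. The limit shadowing property of Eirola, Nevanlinna and Pilyugin \cite{ENP} asks that the error tend to zero when the jumps do, and its two-sided version asks this in both time directions (definitions are in Section \ref{defs}). Carvalho and Kwietniak proved that two-sided limit shadowing implies shadowing and specification. At the end of Section 3 of \cite{CK} they asked for the converse.

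\begin{q}[Carvalho--Kwietniak]\label{qCK}
Do shadowing and specification imply two-sided limit shadowing, for every homeomorphism of a compact metric space?
\end{q}

Positive answers are known under bounds on the size of dynamical balls.

\begin{definition}
For a homeomorphism $f$ of a compact metric space $(X,d)$ let
$$\Gamma(x,c)=\{y\in X\,;\ d(f^t(x),f^t(y))\le c\ \text{ for all }t\in\Z\}.$$
Then $f$ is \emph{$N$-expansive}, \emph{finite expansive} or \emph{countably expansive} if, for some $c>0$, every $\Gamma(x,c)$ has at most $N$ points, is finite, or is countable, respectively.
\end{definition}

Carvalho \cite{C} treated the expansive case $N=1$, and Carvalho and Cordeiro \cite{CC} treated all $N$. In the one-sided setting, limit shadowing implies shadowing for chain transitive maps \cite{KKO}, while Good, Oprocha and Puljiz \cite{GOP} found a system with shadowing and without limit shadowing. We know of no earlier example of this kind that is transitive, or that lives on a manifold.

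Our examples resemble the construction in \cite{CC}. There, one adds to a system with shadowing some copies of its periodic orbits, closer and closer to the originals. Shadowing survives, but a local stable set now meets several stable sets. We copy whole families of itineraries instead, and impose a one-way rule. A pseudo-orbit can jump between nearby copies freely. A true orbit can only move down, unless it visits a prescribed region. The visits make the system mixing, and the rule defeats asymptotic tracing. The simplest form of this already answers Question \ref{qCK}.

\begin{mainthm}\label{A}
There is a countably expansive homeomorphism of the Cantor set that has the shadowing and specification properties and does not have the limit shadowing property. In particular, it does not have the two-sided limit shadowing property.
\end{mainthm}

The switching argument of \cite{CC}, which bounds the number of stable sets in a local stable set, shows that the dynamical balls in such an example cannot be finite.

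\begin{mainthm}\label{B}
A finite expansive homeomorphism of a compact metric space with the shadowing property has the limit shadowing property. If it is also topologically mixing, it has the two-sided limit shadowing property.
\end{mainthm}

Our main results concern manifolds. Let $M$ be a closed connected smooth manifold of dimension $n\geq2$, and let $m$ be the normalized volume of a Riemannian metric. Let $\HH$ be the Polish group of homeomorphisms of $M$ preserving $m$, with the uniform topology. Guih\'eneuf and Lefeuvre \cite{GL} proved that a generic element of $\HH$ has shadowing and specification. We show that the one-way rule can be imposed by an arbitrarily small perturbation, so that counterexamples are typical.

\begin{mainthm}\label{C}
If $n\geq3$, a generic $f\in\HH$ has points $p,q$ with $W^u(p)\cap W^s(q)=\emptyset$. Consequently, a generic $f\in\HH$ has the shadowing and specification properties and does not have the two-sided limit shadowing property.
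\end{mainthm}

Using a whole arc of copies of one periodic orbit, we obtain a stronger failure on a dense set, surfaces included.

\begin{mainthm}\label{D}
If $n\geq2$, the homeomorphisms that have the shadowing and specification properties and do not have the limit shadowing property are dense in $\HH$.
\end{mainthm}

Our perturbations are only continuous, and we leave the following open.

\begin{q}
Is there a diffeomorphism of a closed manifold with shadowing and specification but without two-sided limit shadowing? Is the one-sided limit shadowing property generic in $\HH$?
\end{q}

Section \ref{defs} contains the definitions. Theorems \ref{A} and \ref{B} are proved in Sections \ref{secA} and \ref{secB}. Section \ref{tools} collects perturbation tools, which are used to prove Theorem \ref{C} in Section \ref{secC} and Theorem \ref{D} in Section \ref{secD}.

\section{Definitions}\label{defs}

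Here $f$ is a homeomorphism of a compact metric space $(X,d)$.

\begin{definition}
A finite or infinite sequence $(x_t)$ is a \emph{$\delta$-pseudo-orbit} if $d(f(x_t),x_{t+1})<\delta$ for all $t$. It is \emph{$\eps$-shadowed} by $y$ if $d(f^t(y),x_t)<\eps$ for all $t$. The map $f$ has the \emph{shadowing property} if each $\eps>0$ admits $\delta>0$ such that all $\delta$-pseudo-orbits are $\eps$-shadowed.
\end{definition}

\begin{definition}
A sequence $(x_t)_{t\geq0}$ is a \emph{limit pseudo-orbit} if $d(f(x_t),x_{t+1})\to0$, and it is \emph{limit shadowed} by $y$ if $d(f^t(y),x_t)\to0$. The map $f$ has the \emph{limit shadowing property} if all limit pseudo-orbits are limit shadowed. The \emph{two-sided limit shadowing property} is defined in the same way, with $t\in\Z$ and both limits taken as $|t|\to\infty$.
\end{definition}

The two-sided property implies the one-sided one, because a limit pseudo-orbit can be continued backwards by a true orbit.

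\begin{definition}
The \emph{stable set} $W^s(x)$ consists of the points $y$ such that $d(f^t(x),f^t(y))\to0$ as $t\to+\infty$. The \emph{unstable set} $W^u(x)$ is the stable set of $x$ for $f^{-1}$.
\end{definition}

Two-sided limit shadowing forces $W^u(p)\cap W^s(q)\neq\emptyset$ for all $p,q$: apply it to the past of $p$ followed by the future of $q$.

\begin{definition}
The map $f$ has the \emph{specification property} if each $\eps>0$ admits $L$ with the following property. Given points $z_1,\dots,z_k$ and integers $a_i\le b_i$ with $a_{i+1}\geq b_i+L$, some $y$ satisfies $d(f^t(y),f^t(z_i))<\eps$ whenever $a_i\le t\le b_i$.
\end{definition}

\begin{definition}
The map $f$ is \emph{topologically mixing} if, for nonempty open sets $U$ and $V$, the set $f^t(U)$ meets $V$ for all large $t$. It is \emph{chain mixing} if each $\delta>0$ admits $L$ such that any two points are joined by $\delta$-pseudo-orbits of every length at least $L$.
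\end{definition}

\begin{remark}\label{spec}
Specification implies mixing, and mixing implies chain mixing. Chain mixing and shadowing together give specification: fill the gaps with pseudo-orbits and shadow the result. Every $f\in\HH$ is chain recurrent by Poincar\'e recurrence, and a chain recurrent map of a compact connected metric space is chain mixing \cite{RW}. So an element of $\HH$ with shadowing has specification.
\end{remark}

\section{Proof of Theorem \ref{A}}\label{secA}

Let $\Sigma=\{0,1,*\}^{\Z}$, and give $\{0,1,\dots,\infty\}$ its usual compact topology. For $x\in\Sigma$ put $\ell_i(x)=j$ if the word $10^j1$ ends at position $i$ of $x$, and $\ell_i(x)=\infty$ if there is no such $j\geq0$. For $0\le k\le\infty$, let $X_k$ be the set of pairs $(x,r)\in\Sigma\times\{0,\dots,k\}^{\Z}$ such that, for all $i$,
\begin{equation}\label{rule}
r_i=\begin{cases}k,&x_i=*,\\ \min\{r_{i-1},\ell_i(x)\},&x_i\neq *.\end{cases}
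\end{equation}
The number $r_i$ labels a copy of the itinerary $x$. It can increase only at the symbol $*$.

For $1\le k<\infty$, the condition at $i$ involves only the positions $i-k,\dots,i$, so $X_k$ is a shift of finite type. The functions $\ell_i$ are continuous, so $X=X_\infty$ is compact. Let $f$ be the shift on $X$. Replacing each $r_i$ by $\min\{r_i,k\}$ defines maps $\pi_k:X\to X_k$ that commute with the shift. We use a metric with values in $\{0\}\cup\{2^{-k};k\geq0\}$, defined by
$$d(z,z')<2^{-k}\iff \pi_k(z)\text{ and }\pi_k(z')\text{ agree at the positions }-k,\dots,k.$$

The solutions of \eqref{rule} are easy to list. Put
$$\rho_i(x)=\inf\{\ell_j(x)\,;\ j\le i\text{ and }x_j\dots x_i\text{ contains no }*\},\qquad\inf\emptyset=\infty.$$
If $*$ occurs at some position $j\le i$, then $r_i=\min\{k,\rho_i(x)\}$. At the other positions $r$ is nonincreasing, and $r_i=\min\{a,\rho_i(x)\}$ with $a=\lim_{j\to-\infty}r_j$. Conversely, these formulas define a solution for each $a\in\{0,\dots,k\}$. It follows that every $\pi_k$ is onto, and that countably many points of $X$ lie over each $x\in\Sigma$. We now verify the properties of $f$.

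\medskip
\noindent(1) \emph{$f$ is countably expansive.} All points of $\Gamma((x,r),1/2)$ lie over $x$.

\medskip
\noindent(2) \emph{$f$ has the shadowing property.} Let $k\geq1$ and let $(z_t)_{t\in\Z}$ be a $2^{-k}$-pseudo-orbit. Let $w_t$ be the symbol of $\pi_k(z_t)$ at position $0$. Then $w_{t+i}=\pi_k(z_t)_i$ for $|i|\le k$, so $w\in X_k$. Any point of $\pi_k^{-1}(w)$ $2^{-k}$-shadows $(z_t)$. This is the usual argument for inverse limits of shifts of finite type; see \cite{GM}.

\medskip
\noindent(3) \emph{$f$ has the specification property.} By Remark \ref{spec} it is enough to prove mixing. Preimages of cylinders under the surjections $\pi_k$ form a basis, so it is enough to prove that $X_k$ is mixing for $1\le k<\infty$.

Take $(x,r),(x',r')\in X_k$ and $N\geq1$, and put $a=r'_{-N-1}$. For $j\geq1$ consider the sequence
$$\dots x_{N-1}x_N\ \ {*}^{j}\ \ 10^a1\ \ 0^k\ \ x'_{-N-k}x'_{-N-k+1}\dots$$
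Label it by $r$ up to position $N$, and by \eqref{rule} afterwards. At the end of the block $0^k$ the label is $a$. We claim that at $x'_{-N-1}$ it is also $a$.

If $x'_{-N-k}\dots x'_{-N-1}$ contains $*$, the new labels agree with $r'$ from that symbol on. Otherwise, a word $10^i1$ with $i<k$ that ends in this block must also begin in it. It then occurs in $x'$, so $i\geq r'_{-N-1}=a$, and the label does not drop. This proves the claim.

From then on the labels agree with $r'$. As $j$ is arbitrary, $X_k$ is mixing. The space $X$ is totally disconnected, and mixing excludes isolated points, so $X$ is a Cantor set.

\medskip
\noindent(4) \emph{$f$ does not have the limit shadowing property.} Put $t_0=0$ and $t_{k+1}=t_k+k+2$. Let $x^k$ have the symbol $1$ at the positions $t_k,t_{k+1},\dots$ and $0$ elsewhere. Let $r^k_i=\infty$ for $i<t_{k+1}$ and $r^k_i=k+1$ for $i\geq t_{k+1}$. Then $u_k=(x^k,r^k)\in X$.

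The points $\pi_k(u_k)$ and $\pi_k(u_{k+1})$ differ only at position $t_k$, so
$$d(f^{t_{k+1}}(u_k),f^{t_{k+1}}(u_{k+1}))<2^{-k}.$$
Hence $z_t=f^t(u_k)$, for $t_k\le t<t_{k+1}$, defines a limit pseudo-orbit. The symbol of $z_t$ at position $0$ is $(x^0_t,\infty)$.

Suppose that $(y,s)$ limit shadows it. Then $s_t\to\infty$, and there is $k$ such that $y_t=x^0_t$ for $t\geq t_k$. So the word $10^{k+1}1$ ends at position $t_{k+1}$ of $y$, and no $*$ follows. By \eqref{rule}, $s_t\le k+1$ for all $t\geq t_{k+1}$, a contradiction. \qed

\begin{remark}
Over $\dots000\dots$ lies a convergent sequence of fixed points, one for each constant label. Such sequences appear in the countably expansive examples of \cite{ACCV}, where each added point is a separate chain recurrent class. Here they are part of a mixing system.
\end{remark}

\section{Stable sets near a pseudo-orbit}\label{secB}

In this section $f$ has the shadowing property and all the sets $\Gamma(x,c)$ are finite. The first lemma is the switching argument of Carvalho and Cordeiro \cite[Section 4]{CC}, who noted that it extends to finite expansive maps.

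\begin{lemma}\label{switch}
If $\limsup d(f^t(y),f^t(z))<c/2$ and $\liminf d(f^t(y),f^t(z))=0$ as $t\to+\infty$, then $z\in W^s(y)$.
\end{lemma}

\begin{proof}
Write $d_t=d(f^t(y),f^t(z))$. If the lemma fails, there is $0<r<c$ with $d_t>r$ for infinitely many $t>0$. Let $\delta$ be such that $\delta$-pseudo-orbits are $r/3$-shadowed. Choose times $b_1<a_1<b_2<a_2<\cdots$ with $d_{b_l}<\delta$, $d_{a_l}>r$, and $d_t<c/2$ for $t\geq b_1$.

The sequence that follows $z$ for $b_l\le t<b_{l+1}$, and follows $y$ at all other times, is a $\delta$-pseudo-orbit. Let $w_l$ be a point that $r/3$-shadows it. Then $w_l\in\Gamma(y,c)$. At time $a_l$, the orbit of $w_l$ is $r/3$-close to that of $z$, while the orbits of the other $w_j$ are $r/3$-close to that of $y$. So the points $w_l$ are distinct, a contradiction.
\end{proof}

\begin{proposition}\label{finite}
Let $(x_t)_{t\geq0}$ be any sequence, and put
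$$D(y)=\limsup_{t\to\infty} d(f^t(y),x_t).$$
The set $\{D<c/4\}$ meets only finitely many stable sets. In particular, $D$ takes only finitely many values below $c/4$.
\end{proposition}

\begin{proof}
Suppose that $y_1,y_2,\dots$ lie in $\{D<c/4\}$ and in distinct stable sets. By Lemma \ref{switch}, $\liminf_t d(f^t(y_i),f^t(y_j))>0$ for $i\neq j$. A diagonal argument gives times $t_k\to\infty$ such that $f^{t_k}(y_i)$ converges, for every $i$, to a point $w_i$. These points are distinct and lie in $\Gamma(w_1,c)$, a contradiction. The last assertion holds because $D$ is constant on stable sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $(x_t)$ be a limit pseudo-orbit. Shadowing its tails shows that $\inf D=0$. By Proposition \ref{finite} the infimum is attained. So $f$ has the limit shadowing property, and the same argument applies to $f^{-1}$.

Assume now that $f$ is mixing. A two-sided limit pseudo-orbit is asymptotic to the orbit of some $p$ in the past and of some $q$ in the future. Apply Proposition \ref{finite} to the future of $q$ and to the past of $p$. It gives $\eps>0$ such that an orbit that is eventually $\eps$-close to either of them is asymptotic to it.

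Let $\delta$ correspond to $\eps$ in the shadowing property. For large $L$, a $\delta$-pseudo-orbit of length $2L$ joins $f^{-L}(p)$ to $f^L(q)$. Complete it by the orbits of these two points. A point that $\eps$-shadows the result lies in $W^u(p)\cap W^s(q)$, so it traces the given sequence in both directions.
\end{proof}

\section{Volume-preserving perturbations}\label{tools}

A finite Borel measure on a compact manifold is \emph{good} if it has no atoms, is positive on nonempty open sets, and vanishes on the boundary. We use three standard facts; see \cite{AP,G}.

\begin{enumerate}
\item[(F1)] Two good measures of equal mass on a compact connected manifold are carried to each other by a homeomorphism that is the identity on the boundary (Oxtoby--Ulam \cite{OU}).
\item[(F2)] If $a,b$ lie in a connected open set $O\subset M$, some element of $\HH$ with compact support in $O$ sends $a$ to $b$.
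\item[(F3)] Let $\psi$ be a homeomorphism between neighbourhoods of $x$ that fixes $x$ and preserves volume and local orientation. Every neighbourhood of $x$ supports an element of $\HH$ that equals $\psi$ near $x$.
\end{enumerate}

For (F3), the stable homeomorphism theorem \cite{Ki,Q} gives a homeomorphism supported in a small ball and equal to $\psi$ on a smaller concentric ball. Then (F1) corrects the volume on the annulus between them.

By Poincar\'e recurrence and (F2), maps with at least two periodic orbits are dense in $\HH$. Write points of $\R^n$ as $(s,y)\in\R\times\R^{n-1}$, and let $R(s,y)=(-s,y)$.

\begin{lemma}\label{normal}
Let $\mathcal O$ be a periodic orbit of $f\in\HH$, and fix disjoint volume-preserving charts centred at its points. Let $G$ be a volume-preserving local diffeomorphism of $\R^n$ that fixes $0$. Arbitrarily close to $f$ there is $g\in\HH$ that equals $f$ on $\mathcal O$ and, near each point of $\mathcal O$, is given in these charts by $G$ or by $RG$.
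\end{lemma}

\begin{proof}
At each point of $\mathcal O$, one of the germs $Gf^{-1}$ and $RGf^{-1}$ preserves orientation. Apply (F3) to it, and compose $f$ with the resulting maps.
\end{proof}

\begin{remark}\label{persist}
For $G(s,y)=(2^{n-1}s,y/2)$, the return map has fixed point index $\pm1$. So, given a neighbourhood of $\mathcal O$, every map close enough to $g$ has a periodic orbit in that neighbourhood.
\end{remark}

\section{Proof of Theorem \ref{C}}\label{secC}

The next proposition creates two copies of every itinerary, one inside a set $A$ and one outside it, so that orbits can leave $A$ only through $V$. Its first step, pushing towards a skeleton, is a familiar device from \cite{Sh,PP}. That step creates an attractor, so the remaining work is to restore an invariant volume.

\begin{proposition}\label{oneway}
Let $n\geq3$ and $f\in\HH$, and let $V\neq\emptyset$ be open. Let $U_0,U_1$ be open neighbourhoods of two distinct periodic orbits of $f$. Arbitrarily close to $f$ there is $g\in\HH$ for which some compact set $A$ satisfies:
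\begin{enumerate}
\item $g(A\setminus V)\subset\Int A$;
\item $g$ has a periodic orbit in $U_0\cap\Int A$ and another in $U_1\setminus A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a smooth triangulation of $M$ of mesh $\eta$. A set, or the displacement of a map, is called \emph{small} if its size has a bound that tends to $0$ with $\eta$.

Call \emph{cells} the $n$-simplices of the barycentric subdivision. Let $S$ be the $1$-skeleton of the original triangulation, and let $S^*$ be the dual complex, of dimension $n-2$. Each cell is the join of an edge in $S$ and a simplex in $S^*$. Let $L:M\to[0,1]$ be the join coordinate, equal to $0$ on $S$ and to $1$ on $S^*$. A homeomorphism that slides points along the join segments preserves every cell, so it is small.

Let $\mathcal G$ be the directed graph on the cells with an edge $(C,C')$ whenever $f(C)\cap C'\neq\emptyset$. It is strongly connected, because $f$ is chain mixing.

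\medskip
\noindent\textbf{Step 1: a trapping region.} An arbitrarily small homeomorphism of $M$ makes the embedding $f|_S$ piecewise linear. For $n=3$ this follows from Moise's theorem that homeomorphisms can be approximated by piecewise linear ones \cite{Mo}. For $n\geq4$ it is Gluck's theorem \cite{Gl} on locally tame embeddings of $k$-dimensional polyhedra with $2k+2\le n$. By general position there is therefore a small homeomorphism $\chi$ with $\chi f(S)\cap S^*=\emptyset$.

Choose $0<\lambda<1$ so that $B=\{L\le\lambda\}$ satisfies $\chi f(B)\cap S^*=\emptyset$. Sliding $\chi f(B)$ towards $S$, we get a homeomorphism $F_0$ close to $f$ with $F_0(B)\subset\Int B$. Each cell splits into two \emph{pieces},
$$C^0=C\cap\{L\le\lambda\},\qquad C^1=C\cap\{L\geq\lambda\},$$
and both are closed balls.

\medskip
\noindent\textbf{Step 2: two copies of $\mathcal G$.} Two nearby points of $\Int B$ are joined by a small arc in $\Int B$. Indeed, a short path between them can be moved off $S^*$, which has codimension two, and then slid into $\Int B$. The same holds for $M\setminus B$, because $S$ has codimension at least two. As $n\geq3$, finitely many such arcs with distinct endpoints can be made disjoint.

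For each edge $e=(C,C')$ of $\mathcal G$ and $j\in\{0,1\}$, choose generic points $x^j_e\in\Int C^j$ and $y^j_e\in\Int (C')^j$. The points $F_0(x_e^0)$ and $y_e^0$ are nearby and lie in $\Int B$. The points $x_e^1$ and $F_0^{-1}(y_e^1)$ are nearby and lie in $M\setminus B$. Pushing along disjoint arcs gives small homeomorphisms $\alpha$, supported in $\Int B$, and $\beta$, supported in $M\setminus B$, such that $F_1=\alpha F_0\beta$ satisfies
$$F_1(x^j_e)=y^j_e,\qquad F_1(B)\subset\Int B.$$

Fix a point of $V$, independently of $\eta$, and a cell $C_*$ containing it. A nonempty open subset of $C_*^1$ is mapped by $F_1$ outside $B$. Let $\gamma$ be a homeomorphism supported in $\Int C_*$ that fixes all the $x_e^j$ and sends some point of $\Int C_*^0$ into this open set. Then $F=F_1\gamma$ is close to $f$, and
\begin{equation}\label{trap}
F(B\setminus C_*)\subset\Int B.
\end{equation}

Let $\mathcal G'$ be the graph on the pieces with an edge $(P,P')$ whenever $F(\Int P)$ meets $\Int P'$. It contains a copy of $\mathcal G$ on the pieces $C^0$ and another on the pieces $C^1$. The map $\gamma$ provides an edge from the first copy to the second. Applying \eqref{trap} near a point of $\partial B\setminus C_*$ gives an edge in the opposite direction. Hence $\mathcal G'$ is strongly connected.

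\medskip
\noindent\textbf{Step 3: an invariant volume.} A \emph{circulation} is a system of nonnegative weights on the edges of $\mathcal G'$, of total weight one, such that the incoming and outgoing weights agree at each vertex. Give the edge $(C^0,(C')^0)$ the weight $m(C\cap f^{-1}(C'))$, and give all other edges weight zero. This is a circulation $p_0$, because $f$ preserves $m$. Averaging over cycles of $\mathcal G'$ gives a circulation $p_1$ that is positive on every edge. Put $p=(1-\tau)p_0+\tau p_1$, where $\tau>0$.

For each edge $(P,P')$, put on $\Int P\cap F^{-1}(\Int P')$ the multiple of $m$ with mass $p(P,P')$. These open sets have dense union, so the sum is a good probability measure $\nu$. The measures $\nu$ and $F_*\nu$ restrict to good measures of equal mass on each piece. By (F1) there is a homeomorphism $\theta$ that preserves every piece and such that $\theta F$ preserves $\nu$.

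As $\tau\to0$ we have $\nu(C)\to m(C)$ for each cell. Adding small multiples of fixed bump functions to the density of $m$ gives a smooth measure $m_\tau$ with $m_\tau(C)=\nu(C)$ and $m_\tau\to m$ in $C^\infty$. By (F1), a cell-preserving homeomorphism carries $\nu$ to $m_\tau$. By Moser's argument \cite{Ms}, a diffeomorphism that tends to the identity as $\tau\to0$ carries $m_\tau$ to $m$. So, for $\tau$ small enough, a small homeomorphism $\kappa$ carries $\nu$ to $m$.

Thus $g_0=\kappa\theta F\kappa^{-1}$ belongs to $\HH$ and is close to $f$. Put $A=\kappa(B)$. For small $\eta$ we have $\kappa(C_*)\subset V$, and \eqref{trap} gives (1) for $g_0$.

\medskip
\noindent\textbf{Step 4: periodic orbits.} For small $\eta$, the given orbit in $U_j$ determines a simple cycle of cells $C$ in $\mathcal G$ with $\kappa(C)\subset U_j$. Let $(P_i)$ be the corresponding cycle of sets $\kappa(C^j)$. By Step 2 there are points $z_i\in\Int P_i$ with $g_0(z_i)\in\Int P_{i+1}$. Use (F2) in $\Int P_{i+1}$ to move $g_0(z_i)$ to $z_{i+1}$. These modifications are small and preserve $A$. Making them for $j=0$ and $j=1$ gives $g$.
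\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We use the Banach--Mazur game. Two players choose in turn nonempty open sets $\mathcal U_1\supset\mathcal V_1\supset\mathcal U_2\supset\cdots$ of $\HH$. A set is residual if the second player can force it to contain $\bigcap_k\mathcal V_k$ \cite[Theorem 8.33]{Ke}.

Let $V_1,V_2,\dots$ be a basis of nonempty open sets of $M$, and put $N_0^0=N_0^1=M$. Along with $\mathcal V_k$, the second player chooses compact sets
$$A_k,\qquad N_k^0\subset N^0_{k-1}\cap\Int A_k,\qquad N_k^1\subset N^1_{k-1}\setminus A_k,$$
so that every $g\in\mathcal V_k$ satisfies $g(A_k\setminus V_k)\subset\Int A_k$ and has a periodic orbit in each of $\Int N_k^0$ and $\Int N_k^1$.

This is possible. Some map in $\mathcal U_k$ has distinct periodic orbits in $\Int N^0_{k-1}$ and $\Int N^1_{k-1}$: for $k=1$ by density, and for $k>1$ by induction. Apply Proposition \ref{oneway} to it with $V=V_k$. Condition (1) is open, and a further small perturbation makes the two periodic orbits persistent, by Remark \ref{persist}.

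Let $f\in\bigcap_k\mathcal V_k$, and let $K_j$ be the set of points whose whole orbit lies in every $N_k^j$. By compactness, $K_0$ and $K_1$ are nonempty disjoint compact invariant sets. Take $p\in K_0$ and $q\in K_1$, and suppose that $z\in W^u(p)\cap W^s(q)$.

For each $k$, the distant past of $z$ lies in $A_k$ and its distant future lies outside $A_k$. The last point of its orbit in $A_k$ must belong to $V_k$. So the orbit of $z$ is dense. But this orbit accumulates only on $K_0\cup K_1$, whose complement is a nonempty open set because $M$ is connected. This contradiction proves the first assertion. The second follows from the theorem of Guih\'eneuf and Lefeuvre \cite{GL} quoted in the introduction.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{secD}

Near the origin of $\R\times\R^{n-1}$, consider
$$G(s,y)=\bigl((1-2|y|^2)^{(n+1)/2}\,s,\ (1-2|y|^2)^{-1/2}\,y\bigr).$$
Its Jacobian is $1$. It fixes the axis $y=0$ pointwise, and strictly increases $|y|$ off the axis.

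By Lemma \ref{normal}, a dense set of maps $f_0\in\HH$ is given by $G$ or $RG$ in charts along some periodic orbit. Fix such a map. Let $K$ be the union, over these charts, of the segments $\{|s|\le\ell,\ y=0\}$, with $\ell>0$ so small that the formula for $f_0$ holds near $K$. Then $K$ is invariant and consists of periodic points. Put
$$\XX_0=\{f\in\HH\,;\ f=f_0\text{ on some neighbourhood of }K\},\qquad\XX=\overline{\XX_0}.$$
The space $\XX$ is Polish and contains $f_0$, and all its elements equal $f_0$ on $K$. By Remark \ref{spec}, Theorem \ref{D} follows from the next two propositions.

\begin{proposition}
A generic $f\in\XX$ does not have the limit shadowing property.
\end{proposition}

\begin{proof}
Let $P_w$ be the union over the charts of the sets $\{|s|\le\ell,\ |y|\le w\}$. Consider the condition that, for some $0<w<1/k$, the set $f^{-1}(P_w)$ lies in the part of the charts where $|y|<w$. It is open and holds on $\XX_0$. So a generic $f\in\XX$ satisfies it for every $k$.

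Choose points $z_t$ in one segment of $K$, with $|s|\le\ell/2$, whose steps tend to zero and which accumulate on this whole subsegment. The iterates of $f|_K$ are isometries in the charts. Hence $x_t=f^t(z_t)$ is a limit pseudo-orbit, with infinitely many accumulation points.

Suppose that $z$ limit shadows it. There is $t_0$ such that, for $t\geq t_0$, the point $f^t(z)$ lies in a chart and has $|s|\le\ell$. For each $w$ as above, $f^t(z)\in P_w$ for large $t$, and backward induction gives $f^{t_0}(z)\in P_w$. Since $w$ can be arbitrarily small, $f^{t_0}(z)\in K$. So $z$ is periodic, a contradiction.
\end{proof}

For shadowing we follow the strategy of \cite{GL}, which is to realize all transitions of a fine decomposition by robust crossings. We use crossings of paths, as in \cite{PZ}. The extra difficulty is that perturbations must avoid $K$, and that on a surface a pseudo-orbit can jump across $K$.

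\begin{proposition}
A generic $f\in\XX$ has the shadowing property.
\end{proposition}

\begin{proof}
Let $f\in\XX_0$ and $\eps>0$. By Baire's theorem it suffices to find $g\in\XX_0$, within $2\eps$ of $f$, such that every $g'$ near $g$ $\eps$-shadows all its sufficiently fine pseudo-orbits.

\medskip
\noindent\textbf{Step 1: cells and chambers.} We divide $M$ into closed \emph{cells} of diameter less than $\eps$. If $n\geq3$, take the $n$-simplices of a fine smooth triangulation. If $n=2$, first cover each segment of $K$ by \emph{boxes}
$$[s_{i-1},s_i]\times[-w,w],\qquad s_0<-\ell<s_1<\dots<s_{N-1}<\ell<s_N,$$
on which $f$ is given by $G$ or $RG$. The boxes with $1<i<N$ are \emph{middle} boxes. Take $w$ so small that the preimage of every middle box lies in the interior of the union of the boxes. The cells are the boxes and the triangles of a fine triangulation of the rest of $M$.

The \emph{chambers} of a cell $C$ are the components of $\Int C\setminus K$. A middle box has an upper and a lower chamber. Every other cell has just one, which for an end box we regard as both upper and lower. A pair $(O,O')$ of chambers is \emph{admissible} if, for some point $z$, every neighbourhood of $z$ contains a connected open subset of $M\setminus K$ that meets both $f(O)$ and $O'$.

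\smallskip
\noindent\emph{Claim.} If $(C_t)_{t\in\Z}$ are cells with $f(C_t)\cap C_{t+1}\neq\emptyset$, there are chambers $O_t\subset C_t$ such that all the pairs $(O_t,O_{t+1})$ are admissible.

\smallskip
For $n\geq3$ this is clear, since $K$ separates no connected open set. Let $n=2$ and $z\in f(C)\cap C'$. If $z\notin K$, the chambers of $C$ and $C'$ whose closures contain $f^{-1}(z)$ and $z$ form an admissible pair. If $z\in K$, both cells are boxes. On the boxes, $f$ preserves the sign of $y$ and commutes with $y\mapsto-y$. So, whenever two boxes satisfy $f(C)\cap C'\neq\emptyset$, their upper chambers form an admissible pair, and so do their lower chambers.

Consider a maximal interval of times during which $C_t$ is a middle box. Use the same side throughout it, choosing one that makes the exit transition admissible if there is an exit. By the choice of $w$, the cell preceding the interval, if any, is an end box. So the entrance transition is admissible for both sides. This proves the claim.

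\smallskip
For each admissible pair, choose points of $f(O)$ and $O'$ in a tiny connected open subset of $M\setminus K$, all these points being distinct. By (F2), move the first point to the second while fixing the other chosen points. This gives $f_1\in\XX_0$, as close to $f$ as we wish, such that $f_1(O)\cap O'\neq\emptyset$ for all admissible pairs. We take it so close that
\begin{equation}\label{noedge}
f(C)\cap C'=\emptyset\ \Longrightarrow\ f_1(C)\cap C'=\emptyset.
\end{equation}

\medskip
\noindent\textbf{Step 2: crossings.} A \emph{cylinder} is a smoothly embedded product of a closed interval and a closed $(n-1)$-disc. A path \emph{crosses} it if it lies in the cylinder and joins the two end discs.

For the admissible pairs $e=(O,O')$, choose disjoint cylinders $Q_e=[-1,1]\times D\subset O'$, centred at points of $f_1(O)$. Let $h$ denote the first coordinate on $Q_e$. Choose an arc $J_e\subset O\cap f_1^{-1}(\Int Q_e)$ such that $h\circ f_1$ has opposite signs at its endpoints.

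In each chamber $O$, join the arcs $J_e$ that it contains into one smooth arc. Thicken this arc to a cylinder $Z_O=[0,1]\times D\subset O$, and let $Z_e$ be the subcylinder around $J_e$. If the cylinders are thin enough, there is $\tau_0>0$ such that
\begin{equation}\label{cross}
\begin{gathered}
f_1(Z_e)\subset\Int Q_e,\\
h\circ f_1<-\tau_0\text{ on one end of }Z_e,\qquad h\circ f_1>\tau_0\text{ on the other}.
\end{gathered}
\end{equation}

For the pairs $e$ that end at $O'$, choose disjoint cylinders $T_e=[0,1]\times D_e\subset Z_{O'}$. If the discs $D_e$ are small enough, there are $\tau_e<\tau_0$ such that the slab $S_e=[-\tau_e,\tau_e]\times D\subset Q_e$ has the same volume as $T_e$.

Since $O'$ is connected, the disc theorem gives a diffeomorphism with compact support in $O'$ that maps each $S_e$ onto $T_e$, ends to ends. Take a compact connected submanifold of $O'$ containing this support in its interior. Apply (F1) on each slab, and on the complement of the slabs in this submanifold, to make the map preserve volume. Doing so in every chamber gives $\theta\in\HH$ that preserves all cells, is the identity near $K$, and maps $S_e$ onto $T_e$, ends to ends. Put $g=\theta f_1\in\XX_0$.

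\medskip
\noindent\textbf{Step 3: shadowing.} Conditions \eqref{noedge} and \eqref{cross} are open. So they hold with $\theta^{-1}g'$ in place of $f_1$, for every $g'$ near $g$. Fix such a map $g'$.

Let $e=(O,O')$ be admissible. A path crossing $Z_O$ has a subpath crossing $Z_e$. By \eqref{cross}, the image of this subpath under $\theta^{-1}g'$ has a subpath crossing $S_e$. So its image under $g'$ has a subpath crossing $T_e$, and hence $Z_{O'}$. By induction and compactness, for each sequence $(O_t)_{t\in\Z}$ with admissible consecutive pairs there is $z$ such that $(g')^t(z)\in Z_{O_t}$ for all $t$.

Since $\theta$ preserves the cells, \eqref{noedge} gives $\delta>0$ such that $g'(C)$ and $C'$ are more than $\delta$ apart whenever $f(C)\cap C'=\emptyset$. Let $(x_t)$ be a $\delta$-pseudo-orbit of $g'$, and choose cells $C_t\ni x_t$. Then $f(C_t)\cap C_{t+1}\neq\emptyset$ for all $t$. The claim and the previous paragraph give an orbit of $g'$ that lies in $C_t$ at each time $t$. It $\eps$-shadows $(x_t)$.
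\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} S. Alpern and V. S. Prasad, \emph{Typical Dynamics of Volume Preserving Homeomorphisms}, Cambridge University Press, 2000.

\bibitem{ACCV} A. Artigue, B. Carvalho, W. Cordeiro and J. Vieitez, \emph{Countably and entropy expansive homeomorphisms with the shadowing property}, arXiv:1906.08831.

\bibitem{C} B. Carvalho, \emph{Hyperbolicity, transitivity and the two-sided limit shadowing property}, Proc. Amer. Math. Soc. 143 (2015), 657--666.

\bibitem{CC} B. Carvalho and W. Cordeiro, \emph{N-expansive homeomorphisms with the shadowing property}, J. Differential Equations 261 (2016), 3734--3755.

\bibitem{CK} B. Carvalho and D. Kwietniak, \emph{On homeomorphisms with the two-sided limit shadowing property}, J. Math. Anal. Appl. 420 (2014), 801--813; arXiv:1402.0674.

\bibitem{ENP} T. Eirola, O. Nevanlinna and S. Yu. Pilyugin, \emph{Limit shadowing property}, Numer. Funct. Anal. Optim. 18 (1997), 75--92.

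\bibitem{Gl} H. Gluck, \emph{Embeddings in the trivial range}, Ann. of Math. 81 (1965), 195--210.

\bibitem{GM} C. Good and J. Meddaugh, \emph{Shifts of finite type as fundamental objects in the theory of shadowing}, Invent. Math. 220 (2020), 715--736.

\bibitem{GOP} C. Good, P. Oprocha and M. Puljiz, \emph{Shadowing, asymptotic shadowing and s-limit shadowing}, Fund. Math. 244 (2019), 287--312.

\bibitem{G} P.-A. Guih\'eneuf, \emph{Propri\'et\'es dynamiques g\'en\'eriques des hom\'eomorphismes conservatifs}, Ensaios Matem\'aticos 22, 2012.

\bibitem{GL} P.-A. Guih\'eneuf and T. Lefeuvre, \emph{On the genericity of the shadowing property for conservative homeomorphisms}, Proc. Amer. Math. Soc. 146 (2018), 4225--4237.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Ki} R. C. Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann. of Math. 89 (1969), 575--582.

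\bibitem{KKO} M. Kulczycki, D. Kwietniak and P. Oprocha, \emph{On almost specification and average shadowing properties}, Fund. Math. 224 (2014), 241--278.

\bibitem{Mo} E. E. Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Springer, 1977.

\bibitem{Ms} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{OU} J. C. Oxtoby and S. M. Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. 42 (1941), 874--920.

\bibitem{PZ} D. Papini and F. Zanolin, \emph{On the periodic boundary value problem and chaotic-like dynamics for nonlinear Hill's equations}, Adv. Nonlinear Stud. 4 (2004), 71--91.

\bibitem{PP} S. Yu. Pilyugin and O. B. Plamenevskaya, \emph{Shadowing is generic}, Topology Appl. 97 (1999), 253--266.

\bibitem{Q} F. Quinn, \emph{Ends of maps. III: Dimensions 4 and 5}, J. Differential Geom. 17 (1982), 503--521.

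\bibitem{RW} D. Richeson and J. Wiseman, \emph{Chain recurrence rates and topological entropy}, Topology Appl. 156 (2008), 251--261.

\bibitem{Sh} M. Shub, \emph{Structurally stable diffeomorphisms are dense}, Bull. Amer. Math. Soc. 78 (1972), 817--818.

\end{thebibliography}

\end{document}
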